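\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\bB}{\mathbf B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[Domain walls in the energy space]{The Basin of Attraction of Domain Walls for the One Dimensional Schr\"odinger Map with Dzyaloshinskii--Moriya Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

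\begin{abstract}
We determine which finite energy solutions of the one dimensional Schr\"odinger map with easy axis anisotropy and constant Dzyaloshinskii--Moriya interaction converge to a static domain wall. There are two results, and neither assumes smallness. (i) A solution joining the two easy directions converges uniformly to a fixed wall if and only if an associated Zakharov--Shabat operator has no eigenvalue in the upper half plane. It converges in the region $|x|=o(t)$ if and only if no such eigenvalue is purely imaginary, which is a generic condition. The limiting wall is explicit. (ii) For $H^1$ data with a weight of order $s>1/2$, and with neither eigenvalues nor spectral singularities, the distance to the limiting wall is $O(t^{-1/2})$ and the radiation scatters with a logarithmic phase. The proof rests on weak limits of Jost solutions and on the factorization of bounded analytic functions.
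\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Schr\"odinger map with Dzyaloshinskii--Moriya interaction}

The magnetization $m:\R_t\times\R_x\to\mathbb S^2$ of an undamped nanowire, with easy axis $e_1$ and a Dzyaloshinskii--Moriya interaction of strength $\eta$, evolves by
\begin{equation}\label{LL}
\partial_tm=m\wedge\big(\partial_x^2m+2\eta e_1\wedge\partial_xm+m_1e_1\big),\qquad m(0)=m_0.
\end{equation}
We take $|\eta|<1$ and write $\mu=\sqrt{1-\eta^2}$ and $\nabla_\eta=\partial_x+\eta e_1\wedge$. The flow commutes with translations and with the rotations $R_\phi$ of angle $\phi$ about $e_1$, and it preserves the energy $\int|\nabla_\eta m|^2+\mu^2(1-m_1^2)\,dx$. Let
\[
\Omega(x)=(\tanh x,\sech x,0),\qquad \omega_*(x)=R_{-\eta x}\Omega(\mu x).
\]
The maps of finite energy with $m(\pm\infty)=\pm e_1$ form the space
\[
\cX=\{m:\R\to\mathbb S^2:\ m-\omega_*\in H^1(\R)\},
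\]
which carries the $H^1$ distance. On $\cX$ the energy equals $\|\bB\|_{L^2}^2+4\mu$, where
\[
\bB=\nabla_\eta m-\mu(e_1-m_1m).
\]
Its minimizers are the static domain walls $R_\phi\omega_*(\cdot-y)$. The flow of smooth solutions has a unique continuous extension to $\cX$ (Proposition~\ref{flow}), and this is the solution considered below.

C\^ote and Ignat \cite{CI} proved that the walls are asymptotically stable when damping is present, and noted that the undamped problem was open. Li, Wang and Zhao \cite{LWZ} solved it for data with
\begin{equation}\label{small}
\|m_0-\omega_*\|_{H^6}+\|x(m_0-\omega_*)\|_{H^5}\ll1 .
\end{equation}
They showed that $m(t)$ is uniformly within $O(t^{-1/2})$ of a modulated wall and within $O(t^{-\delta_*})$ of a fixed wall, for a small $\delta_*>0$, and they proved modified scattering in $L^2$. Here we replace \eqref{small} by a condition that is necessary and sufficient in all of $\cX$.

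\subsection{Main results}

The condition is spectral. Define $M$ by $R_{\eta x}m(t,x)=M(\mu^2t,\mu x)$, so that \eqref{LL} becomes
\begin{equation}\label{LLM}
\partial_tM=M\wedge(\partial_x^2M+M_1e_1).
\end{equation}
Identify $\R^3$ with $\R\times\C$ through $M=(M_1,M_2+iM_3)$, and set
\[
\Pi(\psi)=|\psi|^{-2}\big(|\psi_1|^2-|\psi_2|^2,\ 2\overline{\psi_1\psi_2}\big),\qquad\psi\in\C^2\setminus\{0\}.
\]
By Lemma~\ref{lift}, for every $m_0\in\cX$ we have $M(0)=\Pi(\psi_0)$, where $\psi_0$ solves the Zakharov--Shabat system
\begin{equation}\label{ZS}
\partial_x\psi=\begin{pmatrix}-iz&q\\-\bar q&iz\end{pmatrix}\psi
\end{equation}
with $z=i/2$ and a potential $q=q_0\in L^2(\R)$. The potential is unique up to a constant phase. If $\bB_0$ denotes the field $\bB$ of $m_0$, then $|\bB_0(x)|=2\mu|q_0(\mu x)|$.

For $z$ in the upper half plane $\C_+$, the system \eqref{ZS} has solutions $e^{\pm izx}f^\pm(x,z)$ with $f^-(-\infty,z)=(1,0)$ and $f^+(+\infty,z)=(0,1)$. The zeros $z_k\in\C_+$ of $a(z)=\det(f^-,f^+)$ are the eigenvalues of \eqref{ZS}, and
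\begin{equation}\label{factor}
a(z)=\prod_k\frac{z-z_k}{z-\bar z_k}\,\exp\Big(i\int_\R\frac{d\nu(\xi)}{\xi-z}\Big),
\end{equation}
where $\sum\Im z_k<\infty$ and $\nu$ is a finite nonnegative measure. For $\lambda\in[-\infty,\infty]$, let $a_{>\lambda}$ be obtained from \eqref{factor} by keeping only the zeros and the part of $\nu$ in $\{\Re z>\lambda\}$. Define $a_{<\lambda}$ in the same way.

If $a(i/2)\ne0$, there are nonzero constants $c_\pm$ with
\[
\psi_0(x)=c_-e^{x/2}f^-(x,i/2)+c_+e^{-x/2}f^+(x,i/2).
\]
We then define $y_\infty\in\R$ and $\phi_\infty\in\R/2\pi\mathbb Z$ by
\begin{equation}\label{limit}
e^{\mu y_\infty+i(\phi_\infty+\eta y_\infty)}=\frac{\overline{c_+\,a_{<0}(i/2)}}{c_-\,a_{>0}(i/2)},
\qquad\text{and set}\quad \omega_\infty=R_{\phi_\infty}\omega_*(\cdot-y_\infty).
\end{equation}

\begin{thm}\label{main}
Let $|\eta|<1$, let $m_0\in\cX$ be arbitrary, and let $m$ be the solution of \eqref{LL}.

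\noindent{\rm (i) (Asymptotic stability on the line)} If $a$ has no zero in $\C_+$, then
\begin{equation}\label{conv}
\lim_{t\to\infty}\|m(t)-\omega_\infty\|_{L^\infty(\R)}=0.
\end{equation}
If $a$ has a zero in $\C_+$, then
\begin{equation}\label{noconv}
\liminf_{t\to\infty}\ \inf_{y,\phi}\|m(t)-R_\phi\omega_*(\cdot-y)\|_{L^\infty(\R)}>0.
\end{equation}

\noindent{\rm (ii) (Local asymptotic stability)} If $a$ has no zero on $i(0,\infty)$, then
\[
\lim_{t\to\infty}\|m(t)-\omega_\infty\|_{L^\infty(|x|\le r(t))}=0\qquad\text{whenever } r(t)=o(t).
\]
The data satisfying this hypothesis form a dense $G_\delta$ subset of $\cX$. If $a$ has a zero on $i(0,\infty)$, then \eqref{noconv} holds with $L^\infty(|x|\le t^{2/3})$ in place of $L^\infty(\R)$.
\end{thm}

A mild weight gives a rate. If $\bB_0\in L^1$, then $a$ is continuous on $\C_+\cup\R$, and its real zeros are called spectral singularities. As in \cite{LWZ}, we describe the radiation in the frame
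\[
n_*(x)=R_{-\eta x}(-\sech\mu x,\tanh\mu x,0),\qquad p_*(x)=R_{-\eta x}e_3 .
\]

\begin{thm}\label{rate}
Let $|\eta|<1$ and $s>1/2$. Let $m_0\in\cX$ satisfy $K:=\|\langle x\rangle^s\bB_0\|_{L^2}<\infty$, and assume that $a$ has no zero in $\C_+\cup\R$.

\noindent{\rm (i) (Decay to the limiting wall)} For all $t\ge0$,
\begin{equation}\label{decay}
\|m(t)-\omega_\infty\|_{L^\infty}\le CK\langle t\rangle^{-1/2}.
\end{equation}
The constant $C$ depends only on $\eta$, $s$ and upper bounds for $K$, $\sup|a|^{-1}$ and $|y_\infty|$.

\noindent{\rm (ii) (Modified scattering)} There is $W_\infty\in L^2\cap L^\infty$ such that
\[
\lim_{t\to\infty}\big\|m(t)-R_{\phi_\infty}\big[\omega_*+\Re\mathbf W(t)\,n_*+\Im\mathbf W(t)\,p_*\big](\cdot-y_\infty)\big\|_{L^2}=0,
\]
where, with $\zeta=x/2t$,
\[
\mathbf W(t,x)=\frac{W_\infty(\zeta)}{\sqrt{2t}}\exp\Big(\frac{ix^2}{4t}-i\mu^2t+\frac i4(\mu^2+\zeta^2)|W_\infty(\zeta)|^2\log t\Big).
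\]
The amplitude is given by $\frac14(\mu^2+\zeta^2)|W_\infty(\zeta)|^2=-\frac1\pi\log|a(-\zeta/2\mu)|$.
\end{thm}

The spectral hypotheses follow from an explicit inequality.

\begin{cor}\label{threshold}
Let $m_0\in\cX$. If $\|\bB_0\|_{L^1}\le\pi$, then \eqref{conv} holds. If $\|\bB_0\|_{L^1}<\pi$ and $\langle x\rangle^s\bB_0\in L^2$ for some $s>1/2$, then the conclusions of Theorem~\ref{rate} hold. On the other hand, for every $\varepsilon>0$ there is $m_0\in\cX$ satisfying \eqref{noconv} and
\[
\|\bB_0\|_{L^1}<\pi+\varepsilon,\qquad\|m_0-\omega_*\|_{H^1}+\|\langle x\rangle^{1/2}\bB_0\|_{L^2}<\varepsilon .
\]
\end{cor}

\begin{rem}
Since $\bB$ vanishes on $\omega_*$, we have $K\lesssim\|\langle x\rangle^s(m_0-\omega_*)\|_{H^1}$. Hence Theorem~\ref{rate} applies to all data satisfying \eqref{small}. It gives the conclusions of \cite[Theorem 1.1]{LWZ} with constant modulation parameters, so that $t^{-\delta_*}$ becomes $t^{-1/2}$. By part (ii), this rate is optimal when $W_\infty\neq0$. The profile in \cite{LWZ} has an extra factor, which tends along rays to a unimodular function of $\zeta$ and is absorbed here in $W_\infty$. Corollary~\ref{threshold} shows that the constant $\pi$ cannot be raised, and that smallness of $K$ does not suffice when $s=1/2$.
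\end{rem}

\begin{rem}
Theorem~\ref{main} allows infinitely many eigenvalues of any multiplicity and an arbitrary singular part of $\nu$. It comes from a result on all $L^2$ solutions of the focusing cubic NLS: every weak limit of translates of the solution as $t\to\infty$ is reflectionless (Proposition~\ref{profile}). We do not determine the asymptotic positions and phases of the solitons when eigenvalues are present.
\end{rem}

\subsection{Strategy of the proof}

We start from the reduction of \eqref{LLM} to the cubic NLS used in \cite{LWZ}. Up to a phase, our $q$ is their coordinate of $\bB/2$ in a parallel frame. They invert this reduction perturbatively. We invert it exactly: $M=\Pi(\psi)$, where $\psi$ solves the Lax pair of the NLS at the single point $z=i/2$. The problem is thus to find the behavior of $f^\pm(t,x,i/2)$ for large $t$.

\smallskip\noindent\emph{Weak limits of the Jost solutions.}
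In the focusing case $|f^\pm|\le1$ on $\C_+$ for every $L^2$ potential. We can therefore pass to the limit along any sequence with $t_n\to\infty$ and $-x_n/4t_n\to\lambda$. The result is a factorization $a=A^-A^+a_*$. Here $a_*$ belongs to the limiting potential, while $A^-$ and $A^+$ record what has escaped to the left and to the right. The sign of the imaginary part of the phase $2zx_n+4z^2t_n$ forces $a_{>\lambda}$ to divide $A^-$ and $a_{<\lambda}$ to divide $A^+$. Only the spectrum on the line $\Re z=\lambda$ can remain in $a_*$.

\smallskip\noindent\emph{Atoms of the spectral measure.}
This argument does not see an atom of $\nu$ at $\lambda$. A Wronskian in the variable $z$ shows that the atom leaves $a_*$ as well. An atom at the origin could still make the wall oscillate, according to how it is shared between $A^-$ and $A^+$. A comparison with Airy functions shows that it is shared equally.

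\smallskip\noindent\emph{Decay and modified scattering.}
For weighted data we write $f^\pm$ as Cauchy integrals. The unknown functions under the integral are analytic and are already known to be bounded. A linear oscillatory integral estimate then gives \eqref{decay} for data of any size. Rescaling at the stationary point produces the logarithmic phase.

\subsection{Related literature}

The closest work is \cite{LWZ}. The gauge equivalence between the easy axis equation and the NLS goes back to Kundu and Pashaev \cite{KP}. Gamayun, Miao and Ilievski \cite{GMI} studied particular wall profiles by inverse scattering, and Desiraju, Its and Prokhorov \cite{DIP} obtained soliton free asymptotics for the biaxial equation. Ibrahim, Melcher and Shimizu \cite{IMS} proved local decay for small symmetric perturbations of a Bloch wall. In their model the easy axis is transverse to the chiral axis, and our results do not apply to it.

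For the cubic NLS, the splitting of $a$ at the stationary point and the rescaling in Section~\ref{sec:scat} are taken from Zakharov and Manakov \cite{ZM} and Deift and Zhou \cite{DZ}. In the focusing case, Cuccagna and Pelinovsky \cite{CP} proved the NLS counterpart of \eqref{decay} for weights $s>1/2$. Borghese, Jenkins and McLaughlin \cite{BJM} proved soliton resolution for generic weighted data. Chen \cite{Chen} recently described all $L^2$ solutions of the defocusing equation, for which neither eigenvalues nor singular measures occur. His proof also takes weak limits of half line scattering functions. We know of no earlier version of Proposition~\ref{profile} for the focusing equation in $L^2$.

Several tools come from elsewhere. The function $a$ for rough potentials was studied by Koch and Tataru \cite{KT}, and the bound $|f^\pm|\le1$ is a basic feature of the $SU(2)$ nonlinear Fourier transform \cite{Tsai}. The $L^1$ threshold for eigenvalues is due to Klaus and Shaw \cite{KS}. Proposition~\ref{profile} is similar in spirit to Remling's theorem on right limits \cite{Rem}. The Wronskian argument adapts Shkarin's use of a derivation of the Volterra algebra \cite{Shk}. The algebraic phase in Proposition~\ref{half} appears in the work of Bilman, Ling and Miller \cite{BLM} on the rogue wave of infinite order.

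\subsection{Organization of the paper}

Section~\ref{sec:lin} treats the Lax pair with $L^2$ potentials, and Section~\ref{sec:geo} uses it to construct the flow on $\cX$. Section~\ref{sec:lim}, the main part of the argument, classifies the limit profiles. Theorem~\ref{main} and Corollary~\ref{threshold} are proved in Section~\ref{sec:stab}, and Theorem~\ref{rate} in Section~\ref{sec:scat}. The appendix lists the facts from function theory that we use.

\subsection{Notations}

Elements of $\C^2$ are columns, $\sigma_3=\operatorname{diag}(1,-1)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We put $v^\perp=(\bar v_2,-\bar v_1)$. This operation is antilinear and commutes with $SU(2)$, and $v^{\perp\perp}=-v$, $\det(v^\perp,v)=|v|^2$. The space of bounded analytic functions on $\C_+$ is $H^\infty$. Its elements are identified with their boundary values, and a prime denotes the complex derivative. The class $\mathcal S$, the function $E_\lambda(z)=e^{-i/(z-\lambda)}$ and the mass $\alpha_\lambda(F)$ of the atom of $F$ at $\lambda$ are introduced in the appendix.

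\section{Linear theory}\label{sec:lin}

This section gives the properties of \eqref{ZS} that hold for every $L^2$ potential.

\subsection{The Jost solutions}

\begin{lem}\label{jost}
Let $q\in L^2$. The functions $f^\pm$ exist, are analytic in $z$, and are jointly continuous in $(q,x,z)\in L^2\times\R\times\C_+$. Every solution of \eqref{ZS} that is bounded near $\pm\infty$ is a multiple of $e^{\pm izx}f^\pm$. We have
\begin{gather}
\partial_x|f^-|^2=-4\Im z\,|f^-_2|^2,\qquad\partial_x|f^+|^2=4\Im z\,|f^+_1|^2,\qquad|f^\pm|\le1,\label{mono}\\
f^-(+\infty)=(a,0),\qquad f^+(-\infty)=(0,a),\qquad|f_1^--1|+|f_2^+-1|\le\|q\|_{L^2}^2/\Im z.\label{ends}
\end{gather}
In particular $a\in\mathcal S$, so \eqref{factor} holds, and $a\equiv1$ only if $q=0$. Finally, for all $x,\lambda\in\R$,
\begin{equation}\label{unit}
|f^\pm(x,\xi)|=1\ \text{ for a.e. }\xi\in\R,\qquad\alpha_\lambda(f^\pm(x,\cdot))=0 .
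\end{equation}
\end{lem}

\begin{proof}
We treat $f^-$, the other case being symmetric. It is defined by
\begin{equation}\label{volterra}
f_1^-(x)=1+\int_{-\infty}^xqf_2^-\,dx',\qquad f_2^-(x)=-\int_{-\infty}^xe^{2iz(x-x')}\bar qf_1^-\,dx'.
\end{equation}
By Young's inequality, the resulting operator on $f^-_1\in L^\infty(-\infty,x_0)$ has norm at most $\|q\|^2_{L^2(-\infty,x_0)}/2\Im z$. This is below $1/2$ for a suitable $x_0$, locally uniformly in $(q,z)$. The Neumann series, continued by the differential equation, gives existence, analyticity and continuity. The determinant of two solutions is constant, and $e^{-izx}f^-\to0$ at $-\infty$. This proves the statement on bounded solutions.

The identities in \eqref{mono} follow from \eqref{ZS} and imply $|f^-|\le1$. Then \eqref{volterra} gives $f_2^-\in H^1(\R)$ and $\|f^-_2\|_{L^2}\le\|q\|_{L^2}/2\Im z$. Hence $f^-_1$ has a limit at $+\infty$, which must be $\det(f^-,f^+)$, and \eqref{ends} follows. If $a\equiv1$, then $f_2^-\equiv0$ by \eqref{mono}, and so $q=0$.

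For any $x,x'$, the vector $f^-(x',z)$ is obtained from $f^-(x,z)$ by a matrix that is entire in $z$ and unitary for real $z$. Therefore $|f^-(x,\xi)|$ does not depend on $x$, and by Lemma~\ref{atom} neither does $\alpha=\alpha_\lambda(f^-(x,\cdot))$. Now $|f^-(x,i)|$ is bounded by the Poisson integral of $|f^-(x,\xi)|\le1$, and also by $|E_\lambda(i)|^\alpha$. Since it tends to $1$ as $x\to-\infty$, we obtain \eqref{unit}.
\end{proof}

\subsection{Time evolution}

The equation
\begin{equation}\label{NLS}
i\partial_tq+\partial_x^2q+2|q|^2q=0,\qquad q(0)=q_0,
\end{equation}
is globally well-posed in $L^2$ \cite{Tsu}. The map $(q_0,t)\mapsto q(t)\in L^2$ is continuous, the $L^2$ norm is conserved, and $H^k$ regularity persists. We write $f^\pm(t,x,z)$ for the Jost solutions of $q(t)$, and set
\[
\theta=\theta(t,x,z)=2zx+4z^2t,\qquad\text{so that}\quad\Im\theta=2\Im z\,(x+4t\Re z).
\]

\begin{lem}\label{transfer}
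There is a matrix $T(t,x,z)\in SL_2(\C)$ that is jointly continuous in $(q_0,t,x,z)\in L^2\times\R^2\times\C$, entire in $z$, and unitary for real $z$. It solves \eqref{ZS} with potential $q(t)$, satisfies $T(0,0,z)=I$, and
\begin{equation}\label{evol}
e^{\pm i\theta/2}f^\pm(t,x,z)=T(t,x,z)f^\pm(0,0,z),\qquad z\in\C_+ .
\end{equation}
In particular $a$ is conserved. If $q_0\in H^5$, then also
\begin{equation}\label{Lax}
\partial_tT=VT,\qquad V=\begin{pmatrix}-2iz^2+i|q|^2&2zq+iq_x\\-2z\bar q+i\bar q_x&2iz^2-i|q|^2\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Let first $q_0\in H^5$. Equation \eqref{NLS} is the compatibility condition of \eqref{ZS} and \eqref{Lax}, and we let $T$ be their common solution. Both coefficient matrices are trace free, and they are skew-Hermitian for real $z$. The function $(\partial_t-V)(e^{\pm i\theta/2}f^\pm)$ solves \eqref{ZS} and is $o(|e^{\pm izx}|)$ as $x\to\pm\infty$, so it vanishes. This gives \eqref{evol}.

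Next we bound $T$ when $\|q_0\|_{L^2}+|z|\le R$. For a column $\psi$ of $T$, Gronwall's inequality gives $|\psi(t,x)-\psi(t,0)|\le C_R|x|^{1/2}|\psi(t,0)|$ for $|x|\le1$. Take a smooth $\chi\ge0$ of integral one, supported in a small enough neighborhood of $0$. Then $\Psi(t)=\int\chi\psi\,dx$ satisfies $|\psi(t,x)|\le2|\Psi(t)|$ on the support of $\chi$. In $\partial_t\Psi=\int\chi V\psi\,dx$, integrate the terms containing $q_x$ by parts and use $|\partial_x\psi|\le(R+|q|)|\psi|$. This yields $|\partial_t\Psi|\le C_R|\Psi|$. Hence $T$ is bounded on bounded sets of $(t,x,z)$ in terms of $\|q_0\|_{L^2}$ alone.

Suppose now that smooth data converge to $q_0$ in $L^2$, and that $(t_n,x_n)\to(t,x)$. By \eqref{evol} and Lemma~\ref{jost}, the corresponding matrices $T_n(t_n,x_n,z)$ converge at each $z\in\C_+$ with $a(z)\neq0$, to a limit determined by $(q_0,t,x)$. By Vitali's theorem they converge locally uniformly on $\C$. The limit has the stated properties, and the same argument with $L^2$ data proves its continuity.
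\end{proof}

Only two consequences of this lemma are needed for the asymptotics. The first concerns real $z$. Let $b=f^-_1\overline{f^+_1}+f^-_2\overline{f_2^+}$, evaluated at $t=x=0$. By \eqref{unit}, \eqref{evol} and the unitarity of $T$, for every $(t,x)$ we have
\begin{equation}\label{jump}
f^-=be^{i\theta}f^++a(f^+)^\perp,\qquad f^+=\bar be^{-i\theta}f^--a(f^-)^\perp\qquad\text{a.e. on }\R,
\end{equation}
and $|a|^2+|b|^2=1$ there. The second is that, for every linear form $\ell$ on $\C^2$ and every $x'\in\R$,
\begin{equation}\label{ideal}
\frac1a\Big[\ell\big(f^+(0,x')\big)f^-(t,x)-e^{i\theta(t,x-x')}\,\ell\big(f^-(0,x')\big)f^+(t,x)\Big]\quad\text{extends to an entire function.}
\end{equation}
Indeed, by \eqref{evol} the bracket is an entire matrix applied to $\ell(f^+)f^--\ell(f^-)f^+$ at $(0,x')$. This vector is bilinear and antisymmetric in $(f^-,f^+)$, so it equals $a$ times a constant vector.

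\section{Geometric reduction}\label{sec:geo}

We now express $M$ through the Lax pair. Throughout this section $z=i/2$, $N=M_2+iM_3$, and $B=\partial_xM-(e_1-M_1M)$. The change of variables $m\mapsto M$ is a homeomorphism of $\cX$. Let
\[
\mathcal U=\big\{(q,\psi(0))\in L^2\times\C^2:\ \det(\psi(0),f^\pm(0,i/2))\ne0\text{ for both signs}\big\}.
\]
This set is open. Each of its points determines a solution $\psi$ of \eqref{ZS}.

\begin{lem}\label{lift}
The map $(q,\psi(0))\mapsto M=\Pi(\psi)$ is continuous from $\mathcal U$ onto $\cX$, and $|B|=2|q|$. The preimage of $M$ is unique up to $(q,\psi)\mapsto(e^{2i\vartheta}q,re^{i\vartheta\sigma_3}\psi)$ with constants $r>0$, $\vartheta\in\R$. A convergent sequence in $\cX$ has a sequence of preimages that converges in $\mathcal U$.
\end{lem}

\begin{proof}
Put $v=(\psi_1,\bar\psi_2)/|\psi|$. Then $M=\mathcal H(v)$, where $\mathcal H(v)=(|v_1|^2-|v_2|^2,2\bar v_1v_2)$ is the Hopf map, and \eqref{ZS} is equivalent to
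\begin{equation}\label{hopf}
\partial_xv=\tfrac12(\sigma_3-M_1)v+qv^\perp,\qquad\partial_x\log|\psi|=\tfrac12M_1 .
\end{equation}
Both terms of $\partial_xv$ lie in $\C v^\perp$. The differential of $\mathcal H$ maps this line onto $T_M\mathbb S^2$ and doubles lengths. It sends $\frac12(\sigma_3-M_1)v$ to $e_1-M_1M$, and hence $qv^\perp$ to $B$. Thus $|B|=2|q|$ for every nonzero solution $\psi$.

Let $q\in L^2$ and $\psi\neq0$. Since $B\perp M$ and $|e_1-M_1M|=|N|$,
\[
\partial_xM_1=|N|^2+B\cdot(e_1-M_1M)\ge\tfrac12|N|^2-2|q|^2.
\]
So $N$ and $\partial_xM$ lie in $L^2$, and $M$ tends to $e_1$ or $-e_1$ at each end. If $\psi$ is parallel to $f^+$, then $M(+\infty)=-e_1$. Conversely, if $M(+\infty)=-e_1$, then $\psi$ decays by \eqref{hopf} and is parallel to $f^+$. With the same argument at $-\infty$, we see that $M\in\cX$ exactly when $(q,\psi(0))\in\mathcal U$. In that case
\begin{equation}\label{energy}
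\|\partial_xM\|_{L^2}^2+\|N\|_{L^2}^2=4\|q\|_{L^2}^2+4 .
\end{equation}
Along a convergent sequence in $\mathcal U$ we have $M_n\to M$ locally uniformly. Then $(\partial_xM_n,N_n)$ converges weakly in $L^2$, and strongly by \eqref{energy}. In particular $N_n\to N$ uniformly, so $\pm M_{n,1}\ge1/2$ for $\pm x\ge R$ when $R$ and $n$ are large. There $|M_{n,1}-M_1|\le2|N_n-N|$. Hence $M_n\to M$ in $\cX$.

Finally, let $M\in\cX$. Let $P$ be the orthogonal projection onto the complex line containing $\mathcal H^{-1}(M)$; it is an affine function of $M$. The lifts $v$ of $M$ with $\partial_xv\in\C v^\perp$ are the solutions of $\partial_xv=[\partial_xP,P]v$ with $v(0)\in\mathcal H^{-1}(M(0))$. They are unique up to a constant phase, and \eqref{hopf} then defines $q\in L^2$ and $\psi$. If $M_n\to M$ in $\cX$, we can arrange that $v_n\to v$ locally uniformly, while $B_n\to B$ in $L^2$. Since $q$ is real linear in $B$ with coefficients continuous in $v$, we get $q_n\to q$ in $L^2$.
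\end{proof}

\begin{prop}\label{flow}
Let $M_0=\Pi(\psi_0)\in\cX$, with potential $q_0$, and let $q$ solve \eqref{NLS}. The formula
\[
M(t,x)=\Pi(\psi(t,x)),\qquad\psi(t,x)=T(t,x,i/2)\psi_0(0),
\]
defines a continuous map $\R\times\cX\to\cX$. It gives a distributional solution of \eqref{LLM} with constant energy. On the dense set where $M_0-\Omega\in H^6$, it gives the unique solution with $M-\Omega\in L^\infty_{\rm loc}(\R;H^6)$.
\end{prop}

\begin{proof}
By \eqref{evol}, the determinants $\det(\psi,e^{\pm i\theta/2}f^\pm)$ are constant. So $(q(t),\psi(t,0))$ stays in $\mathcal U$. The formula does not depend on the preimage of $M_0$, since a phase change of $q_0$ conjugates $T$ by $e^{i\vartheta\sigma_3}$. Continuity follows from Lemmas~\ref{transfer} and~\ref{lift}, and conservation of energy from \eqref{energy}.

Differentiating \eqref{hopf} and the equation $\partial_xv=[\partial_xP,P]v$ shows that $M-\Omega\in H^6$ if and only if $q\in H^5$, with corresponding bounds. Such data are dense by Lemma~\ref{lift}. For them, put $w=\bar\psi_2/\psi_1=N/(1+M_1)$ and $p=w_x+w$ on the set where $\psi_1\ne0$. Equations \eqref{ZS} and \eqref{Lax} give
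\[
p=-q\frac{|\psi|^2}{\psi_1^2},\qquad w_t=i(M_1q-q_x)\frac{|\psi|^2}{\psi_1^2},\qquad-q_x\frac{|\psi|^2}{\psi_1^2}=p_x+(1-M_1)p-\frac{2\bar wp^2}{1+|w|^2},
\]
where the third identity is the derivative of the first. Since $1-M_1=2|w|^2/(1+|w|^2)$, it follows that
\[
-iw_t=p_x+(1-2M_1)p-\frac{2\bar wp^2}{1+|w|^2}=w_{xx}-\frac{2\bar ww_x^2}{1+|w|^2}-M_1w .
\]
This is \eqref{LLM} in the stereographic coordinate $w$. In the interior of $\{\psi_1=0\}$ we have $M=-e_1$, so \eqref{LLM} holds everywhere by continuity. Uniqueness in this class is proved in \cite[Theorem 5]{LG}; see also \cite[Appendix B]{LWZ}. For general data we pass to the limit in $\partial_tM=\partial_x(M\wedge\partial_xM)+M_1M\wedge e_1$.
\end{proof}

When $a(i/2)\ne0$, Proposition~\ref{flow} and \eqref{evol} give the representation
\begin{equation}\label{rep}
M(t,x)=\Pi\big(c_-e^{(x+it)/2}f^-(t,x,i/2)+c_+e^{-(x+it)/2}f^+(t,x,i/2)\big).
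\end{equation}

\section{Limit profiles for the cubic NLS}\label{sec:lim}

In this section $q$ is an arbitrary $L^2$ solution of \eqref{NLS}. Let $t_n\to\infty$ and $x_n\in\R$. By \eqref{ZS}, \eqref{mono} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which
\begin{equation}\label{sub}
-\frac{x_n}{4t_n}\to\lambda\in[-\infty,\infty],\qquad q(t_n,x_n+\cdot)\rightharpoonup q_*\text{ in }L^2,\qquad f^\pm(t_n,x_n+x,z)\to F^\pm(x,z),
\end{equation}
the last limit being locally uniform on $\R\times\C_+$. Let $f^\pm_*$ and $a_*$ be associated with $q_*$. The functions $e^{\pm izx}F^\pm$ solve \eqref{ZS} with potential $q_*$, and $|F^\pm|\le1$. By Lemma~\ref{jost},
\begin{equation}\label{split}
F^\pm(x,z)=A^\pm(z)f_*^\pm(x,z),\qquad a=A^-A^+a_* .
\end{equation}
Letting $x\to\pm\infty$ and using \eqref{ends}, we see that $A^\pm\in\mathcal S$. The zeros of $a$ and the measure $\nu$ are therefore distributed among the three factors in \eqref{split}. We abbreviate $f_n^\pm=f^\pm(t_n,x_n,\cdot)$ and $\theta_n=\theta(t_n,x_n,\cdot)$.

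\subsection{Every limit profile is reflectionless}

\begin{prop}\label{profile}
The quotients $A^-/a_{>\lambda}$ and $A^+/a_{<\lambda}$ belong to $\mathcal S$. If $\lambda$ is finite, then $\alpha_\lambda(A^-)+\alpha_\lambda(A^+)=\nu(\{\lambda\})$. Consequently $a_*$ is a Blaschke product whose zeros are zeros of $a$ on the line $\Re z=\lambda$. If there are no such zeros, in particular if $\lambda=\pm\infty$, then
\begin{equation}\label{free}
q_*=0,\qquad F^-=(A^-,0),\qquad F^+=(0,A^+),\qquad A^-A^+=a .
\end{equation}
\end{prop}

\begin{proof}
The last two assertions follow from the first two, by \eqref{split} and Lemma~\ref{jost}. Let $D=(\xi_1,\xi_2)+i(0,h)$ be a bounded rectangle with $\xi_1>\lambda$. The formula for $\Im\theta$ shows that
\begin{equation}\label{rect}
|e^{i\theta_n}|\le1\text{ on }\overline D\text{ for large }n,\qquad e^{i\theta_n}\to0\text{ on }\overline D\cap\C_+ .
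\end{equation}
This remains true when $x_n$ is shifted by a constant.

\smallskip\noindent\emph{Step 1: the absolutely continuous part.}
By Cauchy's theorem, the integral of $e^{i\theta_n}f_n^+$ over $[\xi_1,\xi_2]$ equals its integral over the other three sides of $D$. It tends to zero by \eqref{rect} and dominated convergence. Since $\xi_1,\xi_2$ are arbitrary, $e^{i\theta_n}f_n^+\to0$ weak-$*$ in $L^\infty(\lambda,\infty)$. Passing to the weak-$*$ limit in the first identity of \eqref{jump}, we get
\[
F^-(0,\cdot)=a\,F^+(0,\cdot)^\perp\qquad\text{a.e. on }(\lambda,\infty).
\]
By \eqref{unit} for $q_*$, this gives $|A^-|\le|a|$ there. So the factor $A^-$ receives all of the absolutely continuous part of $\nu$ on $(\lambda,\infty)$.

\smallskip\noindent\emph{Step 2: zeros and the singular part.}
Let $S$ be the inner factor of $a$ formed either by one zero with $\Re z_k>\lambda$, with its multiplicity, or by the singular part of $\nu$ on a compact subinterval of $(\lambda,\infty)$. Choose $D$ so that $|S|\ge c>0$ on $\C_+\setminus D$. Fix $x,x'\in\R$ and put
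\[
G_n=f_2^+(0,x')\,f^-(t_n,x_n+x)-e^{i\theta(t_n,x_n+x-x')}f_2^-(0,x')\,f^+(t_n,x_n+x).
\]
By \eqref{ideal}, $G_n/S$ is the product of $a/S\in H^\infty$ and an entire function, so it is bounded on $D$. For large $n$ its boundary values on $\partial D$ have modulus at most $2/c$ almost everywhere, by \eqref{rect}. The maximum principle gives $|G_n|\le2|S|/c$ in $D$. Letting $n\to\infty$, we find
\[
|f_2^+(0,x',z)|\,|F^-(x,z)|\le2|S(z)|/c,\qquad z\in D .
\]
Now let $x'\to+\infty$ and $x\to-\infty$. We obtain $|A^-|\le2|S|/c$ in $D$, and this is trivial outside $D$. So $S$ divides $A^-$.

Steps 1 and 2 show that $A^-/a_{>\lambda}\in\mathcal S$. For $A^+/a_{<\lambda}$ we argue in the same way on rectangles to the left of $\lambda$. There we use the second identity of \eqref{jump}, and \eqref{ideal} divided by its exponential with $\ell$ the first coordinate.

\smallskip\noindent\emph{Step 3: an atom at $\lambda$.}
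Suppose that $\lambda$ is finite and $\gamma=\nu(\{\lambda\})>0$, and put $S=E_\lambda^\gamma$. By \eqref{unit} and Lemma~\ref{atom}, there are linear forms $\ell,\ell_*$ of norm one such that the four functions $\ell(f^\pm(0,0,\cdot))$ and $\ell_*(f_*^\pm(0,\cdot))$ have no atom at $\lambda$. Set
\[
u_n^\pm=\ell\big(f^\mp(0,0,\cdot)\big)\,\ell_*(f_n^\pm),\qquad u^\pm=\lim_{n\to\infty} u_n^\pm .
\]
Then $|u_n^\pm|\le1$. By \eqref{split} and \eqref{ideal},
\begin{equation}\label{scalar}
\alpha_\lambda(u^\pm)=\alpha_\lambda(A^\pm),\qquad u_n^--e^{i\theta_n}u_n^+=Sh_n,
\end{equation}
where $h_n$ is analytic and bounded on bounded subsets of $\C_+$. Consider the Wronskian
\[
W_n=(u_n^-)'u_n^+-u_n^-(u_n^+)'-i\theta_n'u_n^-u_n^+=(Sh_n)'u_n^+-Sh_n(u_n^+)'-i\theta_n'Sh_nu_n^+
\]
on the disc $\Delta=\{|z-\lambda|^2<2\Im z\}$. We have $S'/S=i\gamma(z-\lambda)^{-2}$, and by Cauchy's estimate a derivative of $u_n^\pm$ or $h_n$ costs at most a factor $1/\Im z\le2|z-\lambda|^{-2}$. The second expression for $W_n$ thus shows that $(z-\lambda)^2W_n/S$ is bounded on $\Delta$ for each $n$. The first expression shows that $|(z-\lambda)^2W_n|\le Ct_n$ on $\overline\Delta\setminus\{\lambda\}$, with $C$ independent of $n$. Since $|S|=e^{-\gamma/2}$ on $\partial\Delta\setminus\{\lambda\}$, the maximum principle gives
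\[
|(z-\lambda)^2W_n|\le Ce^{\gamma/2}\,t_n|S|\qquad\text{in }\Delta .
\]
Now $\theta_n'/t_n\to8(z-\lambda)$, so $W_n/t_n\to-8i(z-\lambda)u^-u^+$. Hence $|(z-\lambda)^3u^-u^+|\lesssim|S|$ in $\Delta$. By Lemma~\ref{atom} and \eqref{scalar}, $\alpha_\lambda(A^-)+\alpha_\lambda(A^+)\ge\gamma$. The reverse inequality follows from \eqref{split}.
\end{proof}

\subsection{Equal splitting of an atom at the origin}

So far the way in which an atom is shared could depend on the sequence $t_n$. The next result excludes this at the position of the wall.

\begin{prop}\label{half}
Let $x_n=0$ and $\gamma=\nu(\{0\})$. Then $\alpha_0(A^\pm)=\gamma/2$. Hence, if $a$ has no zero on $i(0,\infty)$,
\[
A^-=a_{>0}E_0^{\gamma/2},\qquad A^+=a_{<0}E_0^{\gamma/2}.
\]
\end{prop}

\begin{proof}
We may assume $\gamma>0$, and we keep the notation of Step 3. Fix a large $t=t_n$, so that $\theta=4tz^2$, and put $S^{\pm1/2}=E_0^{\pm\gamma/2}$. By \eqref{scalar}, the three functions
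\[
g_0=e^{-i\theta/2}S^{-1/2}u_n^-,\qquad g_1=-e^{i\theta/2}S^{-1/2}u_n^+,\qquad g_2=-e^{-i\theta/2}S^{1/2}h_n
\]
have sum zero. So do the Airy functions $\cA_0,\cA_1,\cA_2$ of Section~\ref{airy}, and we compare the two triples. Define $\beta>0$ by $4t\beta^3=\gamma$. For $0\le\arg z\le\pi$, let
\[
X(z)=(3t)^{2/3}(z^2+\beta^2)z^{-2/3},\qquad p(z)=(3t)^{1/6}(z+i\beta)^{1/2}z^{-1/6}.
\]
For large $t$ we have $|p|^4\ge\max(1,|X|)$. Moreover $|p|^4=|X|$ on $\R$, and $|p|^4/\langle X\rangle$ is bounded on $\C_+$ for fixed $t$. Evaluate $\cA_j$, $\cA_j'$ and the exponents $L_j$ of \eqref{airybound} at $X(z)$, and set
\begin{align*}
D_0&=p\,(g_0\cA_1-g_1\cA_0)=p\,(g_1\cA_2-g_2\cA_1),\\
D_1&=p^{-1}(g_0\cA_1'-g_1\cA_0')=p^{-1}(g_1\cA_2'-g_2\cA_1').
\end{align*}

We first check that $D_0,D_1\in H^\infty$, with bounds that may depend on $t$. By \eqref{airylip}, $L_j$ changes by $O(1)$ if we replace $X$ by $(3t)^{2/3}z^{4/3}$ for $|z|\ge1$, or by $(3t)^{2/3}\beta^2z^{-2/3}$ for $|z|\le1$. Computing $L_j$ for these powers, we find
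\begin{align*}
L_0&=\tfrac12\Im\theta+O(1),& L_1&=-\tfrac12\Im\theta+O(1)&&\text{for }|z|\ge1,\\
L_2&=\tfrac12\log|S|+O(1),& L_1&=-\tfrac12\log|S|+O(1)&&\text{for }|z|\le1.
\end{align*}
Thus the first expressions for $D_0,D_1$ are bounded for $|z|\ge1$, and the second ones for $|z|\le1$.

For real $z\ne0$ we have $X^3>0$, so all $L_j$ vanish. Also $|g_0|,|g_1|\le1$ a.e.\ on $\R$. By \eqref{airybound}, the boundary values of $D_0$ and $D_1$ are bounded by an absolute constant. The same bound therefore holds in $\C_+$. Solving for $g_0$ and $g_1$, and using that the Wronskian of $\cA_0,\cA_1$ is a nonzero constant, we obtain
\[
|g_j|\le C\big(|p\,\cA_j|+|p^{-1}\cA_j'|\big),\qquad j=0,1,
\]
with $C$ absolute. At $z=iy$ with $y\ge2\beta$ we again have $X^3>0$, and also $|p|^4\le3|X|$ and $\Im\theta=0$. Hence
\[
|u_n^\pm(iy)|\le Ce^{-\gamma/(2y)},\qquad y\ge2\beta .
\]
As $n\to\infty$ we have $\beta\to0$, so $u^\pm$ satisfy this bound for all $y>0$. By Lemma~\ref{atom}, $\alpha_0(A^\pm)\ge\gamma/2$. The two masses have sum $\gamma$, so both equal $\gamma/2$.
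\end{proof}

\subsection{Eigenvalues prevent dispersion}

The converse statements in Theorem~\ref{main} rest on the following fact.

\begin{prop}\label{persist}
Let $a(z_0)=0$ with $z_0\in\C_+$, let $t_n\to\infty$, and put $I_n=\{x:|x+4t_n\Re z_0|\le\sqrt{t_n}\}$. There are $x_n\in I_n$ such that $q(t_n,x_n+\cdot)$ does not tend weakly to zero.
\end{prop}

\begin{proof}
Suppose otherwise. Then \eqref{free} holds for every limit \eqref{sub} with $x_n\in I_n$. Let $k\ge1$ be the order of $z_0$, and let $D\subset\C_+$ be a closed disc centered at $z_0$ that contains no other zero. By compactness, $f_1^-f_2^+(t_n,x,z)-a(z)\to0$ uniformly on $I_n\times D$. For large $n$, the function $f_1^-(t_n,x,\cdot)$ thus has no zero on $\partial D$. The number $k_n$ of its zeros in $D$ is then independent of $x\in I_n$.

Choose $\ell$ with $\ell(f^\pm(0,0,z_0))\ne0$, and take $x'=0$ in \eqref{ideal}. The bracket there vanishes to order at least $k$ at $z_0$. If $x_n$ is the right endpoint of $I_n$, then $\Im\theta_n(z_0)=2\sqrt{t_n}\Im z_0$, while the derivatives of $\theta_n$ are $O(t_n)$. So $e^{i\theta_n}$ and all its derivatives tend to zero at $z_0$, and $A^-$ vanishes there to order $k$. By Hurwitz's theorem, $k_n=k$ for large $n$ in the subsequence.

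If $x_n$ is the left endpoint, the same argument with $e^{-i\theta_n}$ shows that $A^+$ vanishes to order $k$. Then $A^-=a/A^+$ has no zero in $D$, and $k_n=0$ along a further subsequence. This is a contradiction.
\end{proof}

\section{Asymptotic stability}\label{sec:stab}

We transfer the results of Section~\ref{sec:lim} to the magnetization. Put $Y=\mu y_\infty$ and $\varphi=\phi_\infty+\eta y_\infty$. In the variables of \eqref{LLM}, the wall $\omega_\infty$ becomes $\Omega_\infty=R_\varphi\Omega(\cdot-Y)$. Its stereographic coordinate is $e^{Y+i\varphi-x}$.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Convergence.} Let $t_n\to\infty$. Let $x_n$ be arbitrary in case (i), and let $x_n=o(t_n)$ in case (ii). It suffices to show that $M(t_n,x_n)-\Omega_\infty(x_n)\to0$ along a subsequence. In both cases $a(i/2)\ne0$, and $a$ has no zero on the line $\Re z=\lambda$. So \eqref{rep} and \eqref{free} hold, with $A^\pm(i/2)\neq0$.

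If $x_n\to\pm\infty$, one term in \eqref{rep} dominates, and $M(t_n,x_n)\to\pm e_1$ as required. Otherwise we may assume that $x_n$ is bounded, and we apply Propositions~\ref{profile} and~\ref{half} to the sequence $(t_n,0)$. Since $E_0^{\gamma/2}(i/2)=e^{-\gamma}$, we get, locally uniformly in $x$,
\[
f^-(t_n,x,i/2)\to e^{-\gamma}\big(a_{>0}(i/2),0\big),\qquad f^+(t_n,x,i/2)\to e^{-\gamma}\big(0,a_{<0}(i/2)\big).
\]
The factors $e^{-\gamma}$ and $e^{it_n/2}$ cancel in $w=\bar\psi_2/\psi_1$. By \eqref{limit}, $w(t_n,x)\to e^{Y+i\varphi-x}$ locally uniformly, which is the claim.

\smallskip\noindent\emph{Failure of convergence.} Let $a(z_0)=0$. Suppose that for some $t_n\to\infty$ and some walls $\Omega_n$, we have $M(t_n)-\Omega_n\to0$ uniformly on $|x+4t_n\Re z_0|\le2\sqrt{t_n}$. Take $x_n$ from Proposition~\ref{persist}, and a subsequence with $q_*\ne0$. Along a further subsequence, the lifts $v(t_n,x_n+\cdot)$ converge locally uniformly to a solution $v_*$ of \eqref{hopf} with potential $q_*$. The map $\mathcal H(v_*)$ is a locally uniform limit of walls, so it is a wall or one of the constants $\pm e_1$. Its field $B$ vanishes. This contradicts $|B|=2|q_*|$, and proves both negative statements.

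\smallskip\noindent\emph{Genericity.} By Lemmas~\ref{jost} and~\ref{lift}, the data for which $a$ has no zero on $i[1/j,j]$ form an open set for each $j\geq1$. So the set in (ii) is a $G_\delta$. Replacing $q_0$ by $e^{2i\varepsilon x}q_0$ changes $a(z)$ into $a(z+\varepsilon)$. For all but countably many real $\varepsilon$, this function has no zero on $i(0,\infty)$. If $\psi_0(0)$ is kept fixed, the corresponding data tend to $M_0$ in $\cX$ as $\varepsilon\to0$, by Lemma~\ref{lift}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
Note that $\|\bB_0\|_{L^1}=2\|q_0\|_{L^1}$. We recall a proof of the bound of \cite{KS}. For $q_0\in L^1$, equations \eqref{volterra} define $f^-$ for $\Im z\ge0$, and $a=f_1^-(+\infty)$. On the maximal left half line where $f_1^-\ne0$, the ratio $r=|f_2^-/f_1^-|$ satisfies $\partial_xr\le|q_0|(1+r^2)-2r\Im z$. Hence
\[
\arctan r(x)+2\Im z\int_{-\infty}^x\frac{r}{1+r^2}\,dx'\le\|q_0\|_{L^1}.
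\]
Suppose that $\|q_0\|_{L^1}<\pi/2$, or that $\|q_0\|_{L^1}=\pi/2$ and $\Im z>0$. Then $r$ is bounded, and the half line is all of $\R$. On the other hand, $a(z)=0$ would force $r\to\infty$ at $+\infty$. Indeed, $f^-$ is then parallel to $f^+$ if $\Im z>0$, and $|f^-|=1$ if $z$ is real. So $a(z)\ne0$, and the first two assertions follow from Theorems~\ref{main} and~\ref{rate}.

For the last one, fix $h\in(\pi/2,\pi)$ with $2h<\pi+\varepsilon$. Since $\langle x\rangle^{-1/2}\notin L^2$, there are $0\le q_n\in C_c^\infty$ with $\int q_n=h$ and $\|\langle x\rangle^{1/2}q_n\|_{L^2}\to0$. The corresponding function $a$ is real on the imaginary axis, with $a(0)=\cos h<0$ and $a(i\infty)=1$. It therefore has a zero on $i(0,\infty)$. By Lemma~\ref{lift}, the data defined by $q_n$ and $\psi(0)=(1,1)$ belong to $\cX$ for large $n$ and tend to $\Omega$.
\end{proof}

\section{Modified scattering}\label{sec:scat}

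This section proves Theorem~\ref{rate}. We may assume that $1/2<s<1$. Implicit constants may depend on the quantities listed after \eqref{decay}.

\subsection{An integral formula}

Since $q_0\in L^1$, the function $a$ is continuous on $\C_+\cup\R$ and tends to $1$ at infinity \cite[Section 2]{CP}. By hypothesis $1/a\in H^\infty$. Hence
\[
d\nu=\varrho\,d\xi,\qquad\varrho=-\tfrac1\pi\log|a|=-\tfrac1{2\pi}\log(1-|b|^2).
\]
We also have $\|b\|_{H^s}\lesssim K$. To see this, iterate \eqref{volterra} in $b=\lim_{x\to+\infty}e^{-2i\xi x}f_2^-$:
\[
b(\xi)=\sum_{n\ge0}(-1)^{n+1}\int_{x_0<\dots<x_{2n}}e^{-2i\xi(x_0-x_1+\dots+x_{2n})}\bar q_0(x_0)q_0(x_1)\cdots\bar q_0(x_{2n})\,dx_0\cdots dx_{2n}.
\]
The alternating sum lies in $[x_0,x_{2n}]$, so its weight $\langle\cdot\rangle^s$ is at most $\langle x_0\rangle^s+\langle x_{2n}\rangle^s$. By Plancherel's theorem and Minkowski's inequality, the $n$th term has $H^s$ norm at most $CK\|q_0\|_{L^1}^{2n}/(2n)!$. This proves the bound. In particular $\varrho$ is H\"older continuous and $\|\varrho\|_{L^\infty}\lesssim K$.

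For $t>0$ and $x\in\R$, let $\lambda=-x/4t$, so that $\theta=4t(z-\lambda)^2-4t\lambda^2$. The matrix
\[
\Theta=(\Theta^-,\Theta^+)=\big(f^-/a_{>\lambda},\ f^+/a_{<\lambda}\big)
\]
is bounded on $\C_+$ uniformly in $(t,x)$, and $\Theta(iy)\to I$ as $y\to\infty$. On $\R$ put $J=\Theta^--(\Theta^+)^\perp$, so that $J^\perp=\Theta^++(\Theta^-)^\perp$. We have $|a_{<\lambda}|=1$ to the right of $\lambda$ and $|a_{>\lambda}|=1$ to the left. Thus \eqref{jump} becomes
\begin{equation}\label{J}
J=be^{i\theta}f^+/a_{>\lambda}\quad\text{on }(\lambda,\infty),\qquad J^\perp=\bar be^{-i\theta}f^-/a_{<\lambda}\quad\text{on }(-\infty,\lambda).
\end{equation}
In particular $\|J\|_{L^2}\lesssim K$, and \eqref{cauchy} gives
\begin{equation}\label{Theta}
\Theta(z)=I+\frac1{2\pi i}\int_\R\frac{(J,J^\perp)(\xi)}{\xi-z}\,d\xi .
\end{equation}

\subsection{The decay estimate}

Let $\Gamma_+=\lambda+e^{i\pi/4}\R_+$ and $\Gamma_-=\lambda+e^{3i\pi/4}\R_+$, both oriented from left to right.

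\begin{lem}\label{osc}
For $G\in H^\infty$ and $\chi\in H^s\cap L^1$,
\[
\Big|\int_{\pm(\xi-\lambda)>0}e^{\pm i\theta}G\chi\,d\xi-\chi(\lambda)\int_{\Gamma_\pm}e^{\pm i\theta}G\,dz\Big|\le C_s\,t^{-\frac14-\frac s2}\|G\|_{L^\infty}\|\chi\|_{\dot H^s}.
\]
\end{lem}

\begin{proof}
By translation and scaling we may take $\lambda=0$, $t=1$ and $\|G\|_{L^\infty}=1$. The reflection $G(z)\mapsto\overline{G(-\bar z)}$ exchanges the two signs, so we take the upper one. Let
\[
H(\xi)=\int_{\xi+e^{i\pi/4}\R_+}e^{4iz^2}G(z)\,dz\quad\text{for }\xi\ge0,\qquad H(\xi)=0\quad\text{for }\xi<0 .
\]
Then $|H|\lesssim\langle\xi\rangle^{-1}$. By Cauchy's theorem, $H$ is Lipschitz on $[0,\infty)$ with derivative $-e^{4i\xi^2}G$. For $|h|\le1$ it follows that
\[
\|H(\cdot+h)-H\|_{L^2}^2\lesssim|h|+\int\min(h^2,\langle\xi\rangle^{-2})\,d\xi\lesssim|h|.
\]
Since $1-s<1/2$, this gives $\|H\|_{H^{1-s}}\lesssim1$. For $\chi\in C_c^\infty$ the difference to be estimated equals $\int\chi'H\,d\xi$, which is $O(\|\chi\|_{\dot H^s})$. The general case follows by density.
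\end{proof}

Define $k=k_+-k_-^\perp\in\C^2$, where
\[
k_+=b(\lambda)\int_{\Gamma_+}e^{i\theta}\frac{f^+}{a_{>\lambda}}\,dz,\qquad k_-=\overline{b(\lambda)}\int_{\Gamma_-}e^{-i\theta}\frac{f^-}{a_{<\lambda}}\,dz .
\]
The exponentials have modulus $e^{-4t|z-\lambda|^2}$, so $|k|\lesssim Kt^{-1/2}$. Insert \eqref{J} into \eqref{Theta}, and apply Lemma~\ref{osc} with $\chi$ equal to $b/(\xi-z)$, $b/(\xi-\bar z)$ and their conjugates. Since $H^s$ is an algebra, these functions have norm $O(K(\Im z)^{-\frac12-s})$ for $0<\Im z\le1$. For such $z$ we obtain, uniformly in $x$,
\begin{equation}\label{expand}
\Theta(z)=I+\frac{(k,k^\perp)}{2\pi i(\lambda-z)}+O\big(K(\sqrt t\,\Im z)^{-\frac12-s}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{rate}\,{\rm(i)}]
We have $|\Theta(i/2)-I|\lesssim K\langle t\rangle^{-1/2}$. This follows from \eqref{expand} for $t\ge1$, and from \eqref{Theta} and the Cauchy--Schwarz inequality for $t\le1$. By \eqref{rep},
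\begin{equation}\label{rep2}
M=\Pi\big(\Theta(i/2)\psi^0\big),\qquad\psi^0=\big(c_-a_{>\lambda}(i/2)e^{(x+it)/2},\ c_+a_{<\lambda}(i/2)e^{-(x+it)/2}\big).
\end{equation}
The map $\Pi$ is smooth and homogeneous of degree zero, so $|M-\Pi(\psi^0)|\lesssim K\langle t\rangle^{-1/2}$. By \eqref{factor} and \eqref{limit},
\[
\Pi(\psi^0)=\Omega_\infty(x+\delta),\qquad\delta=\int_0^\lambda\frac{4\varrho(\xi)}{1+4\xi^2}\,d\xi=O\big(K\min(1,|x|/t)\big).
\]
Finally $|\Omega_\infty(x+\delta)-\Omega_\infty(x)|\lesssim|\delta|e^{-|x|}\lesssim K\langle t\rangle^{-1}$. This proves \eqref{decay}.
\end{proof}

\subsection{The logarithmic phase}

We next find the behavior of the second component $k_2$ of $k$ along a ray.

\begin{lem}\label{phase}
Fix $\lambda\in\R$, let $x=-4\lambda t$, and put $\Phi=4t\lambda^2+\varrho(\lambda)\log t$. Then the limit
\[
\kappa(\lambda)=\lim_{t\to\infty}\pi^{-1}\sqrt t\,e^{-i\Phi}\,\overline{k_2}
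\]
exists, and $|\kappa|^2=\varrho/2$ almost everywhere.
\end{lem}

\begin{proof}
Let $z=\lambda+w/\sqrt t$ and $U=e^{i\Phi\sigma_3/2}$. For $w\in\C_+$ set
\[
d_t^-(w)=t^{-i\varrho(\lambda)/2}a_{>\lambda}(z),\qquad d_t^+(w)=t^{i\varrho(\lambda)/2}a_{<\lambda}(z),\qquad g_t^\pm(w)=e^{\mp2it\lambda^2}U^{-1}f^\pm(z).
\]
Then $(g_t^-/d_t^-,g_t^+/d_t^+)=U^{-1}\Theta(z)U$. We write
\[
\int_\lambda^\infty\frac{\varrho(\xi)}{\xi-z}\,d\xi=\int_\lambda^\infty\frac{\varrho(\xi)-\varrho(\lambda)\mathbf 1_{\xi<\lambda+1}}{\xi-z}\,d\xi+\varrho(\lambda)\log\frac{\lambda+1-z}{\lambda-z}.
\]
As $t\to\infty$, the first term on the right converges because $\varrho$ is H\"older continuous. The second is $\varrho(\lambda)(\frac12\log t-\log(-w))+o(1)$. Hence $d_t^-$ and $d_t^+=a(z)/d_t^-$ converge pointwise to nonvanishing limits $d^\pm$.

We claim that $g_t=(g_t^-,g_t^+)$ converges too. Let $g$ be a locally uniform limit along a sequence $t\to\infty$. Then $\det g=a(\lambda)\neq0$, and the weak-$*$ limit of \eqref{jump} is
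\[
g=\big((g^+)^\perp,g^+\big)\begin{pmatrix}a(\lambda)&0\\b(\lambda)e^{4iw^2}&1\end{pmatrix}\qquad\text{a.e. on }\R .
\]
Taking determinants gives $|g^+|=1$, so the first factor is unitary. If $\tilde g$ is another such limit, then $g\tilde g^{-1}$ and its inverse have entries in $H^\infty$ and are unitary on $\R$. Therefore $g\tilde g^{-1}$ is constant. By \eqref{expand}, $(g^-/d^-,g^+/d^+)(iR)=I+O(1/R)$ as $R\to\infty$, and the same holds for $\tilde g$. So $g=\tilde g$, and the claim follows.

Changing variables in the definition of $k_\pm$, we find
\begin{align*}
\sqrt t\,e^{i\Phi/2}U^{-1}k_+&=b(\lambda)\int_{\Gamma_+-\lambda}e^{4iw^2}\frac{g_t^+}{d_t^-}\,dw,\\
\sqrt t\,e^{-i\Phi/2}U^{-1}k_-&=\overline{b(\lambda)}\int_{\Gamma_--\lambda}e^{-4iw^2}\frac{g_t^-}{d_t^+}\,dw .
\end{align*}
Both integrals converge as $t\to\infty$, by dominated convergence. Hence so does $\sqrt t\,e^{i\Phi/2}U^{-1}k$, whose second component is $\sqrt t\,e^{i\Phi}k_2$. Thus $\kappa$ exists, and it is bounded and measurable. Since $s>1/2$, \eqref{expand} gives
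\begin{equation}\label{offdiag}
\sqrt t\,e^{-i\Phi}\,\Theta_{12}(i/2)\to\frac{\kappa(\lambda)}{1+2i\lambda},\qquad\sqrt t\,e^{-i\Phi}\,\overline{\Theta_{21}(i/2)}\to\frac{\kappa(\lambda)}{1-2i\lambda}.
\end{equation}

To compute $|\kappa|$, note that at $z=i/2$, by \eqref{mono} and \eqref{expand},
\begin{equation}\label{flux}
\partial_x\log|f^-|=-\frac{|f_2^-|^2}{|f^-|^2},\qquad\lim_{t\to\infty}\log|f^-(t,-4\lambda t)|=-\int_\lambda^\infty\frac{2\varrho(\xi)}{1+4\xi^2}\,d\xi .
\end{equation}
Integrate the first identity between the rays corresponding to $\lambda_1<\lambda_2$, where $|dx|=4t\,d\lambda$. By \eqref{offdiag} and bounded convergence,
\[
\int_{\lambda_1}^{\lambda_2}\frac{4|\kappa|^2}{1+4\lambda^2}\,d\lambda=\int_{\lambda_1}^{\lambda_2}\frac{2\varrho}{1+4\lambda^2}\,d\lambda .
\]
As $\lambda_1$ and $\lambda_2$ are arbitrary, $|\kappa|^2=\varrho/2$ almost everywhere.
\end{proof}

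\begin{proof}[Proof of Theorem~\ref{rate}\,{\rm(ii)}]
Translations and rotations preserve $a$ and the hypotheses. We may thus assume that $\Omega_\infty=\Omega$. Define
\[
Z(\lambda)=\begin{cases}\ \ 2e^{-2i\arg(c_-a_{>\lambda}(i/2))}\,\kappa(\lambda)/(1-2i\lambda),&\lambda<0,\\-2e^{2i\arg(c_+a_{<\lambda}(i/2))}\,\kappa(\lambda)/(1+2i\lambda),&\lambda>0.\end{cases}
\]
Then $|Z|^2=2\varrho/(1+4\lambda^2)$ is bounded and integrable. With $\lambda=-x/4t$, put
\[
W(t,x)=t^{-1/2}e^{i(\Phi-t)}Z(\lambda),\qquad\mathcal R=M-\Omega-\Re W\,(-\sech x,\tanh x,0)-\Im W\,e_3 .
\]
We must show that $\|\mathcal R(t)\|_{L^2}\to0$.

On a fixed ray with $\lambda\neq0$, one component of $\psi^0$ in \eqref{rep2} is exponentially larger than the other. Hence \eqref{offdiag} gives
\[
M_2+iM_3=\begin{cases}\ \ W+o(t^{-1/2}),&\lambda<0,\\-\overline W+o(t^{-1/2}),&\lambda>0,\end{cases}\qquad M_1=\sgn x+O(t^{-1}).
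\]
So $\sqrt t\,\mathcal R(t,-4\lambda t)\to0$ for $\lambda\ne0$. This quantity is uniformly bounded by part (i). Therefore $\|\mathcal R(t)\|_{L^2(|x|\le4Rt)}\to0$ for every fixed $R$.

For $x\ge4Rt$, formula \eqref{rep} and the bound $|f^-|\ge|a|$ give $|M-\Omega|\lesssim|f_2^-|/|f^-|+e^{-x}$, where $z=i/2$. By \eqref{flux} and \eqref{ends},
\[
\lim_{t\to\infty}\int_{4Rt}^\infty\frac{|f_2^-|^2}{|f^-|^2}\,dx=\int_{-\infty}^{-R}\frac{2\varrho(\xi)}{1+4\xi^2}\,d\xi .
\]
The region $x\le-4Rt$ is treated in the same way with $f^+$. Also $\|W\|^2_{L^2(|x|\ge4Rt)}=4\int_{|\lambda|\ge R}|Z|^2d\lambda$. These three contributions vanish as $R\to\infty$, so $\|\mathcal R(t)\|_{L^2}\to0$.

In the original variables, $\mathbf W(t,x)=W(\mu^2t,\mu x)$. This has the stated form, with $W_\infty(\zeta)=\sqrt2\,\mu^{-1+2i\varrho(\lambda)}Z(\lambda)$ and $\lambda=-\zeta/2\mu$.
\end{proof}

\appendix
\section{Basic facts from function theory}

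\subsection{Factorization and boundary values}

We refer to \cite[Chapter II]{Gar} for the general theory of $H^\infty$. Let $\mathcal S$ be the class of analytic functions $F$ on $\C_+$ with $|F|\le1$ and $F(iy)=1+O(1/y)$ as $y\to\infty$. For such $F$, the canonical factorization gives
\[
-\log|F(iy)|=cy+\sum_k\log\Big|\frac{iy-\bar z_k}{iy-z_k}\Big|+\int\frac{y\,d\nu(\xi)}{\xi^2+y^2},\qquad c\ge0,\quad\nu\ge0 .
\]
Multiplying by $y$ and using Fatou's lemma, we get $c=0$, $\sum\Im z_k<\infty$ and $\nu(\R)<\infty$. Thus $\mathcal S$ consists exactly of the functions of the form \eqref{factor}. The zeros and the measure are uniquely determined, and they add under multiplication. The absolutely continuous part of $\nu$ is $-\frac1\pi\log|F|\,d\xi$.

A bounded sequence in $H^\infty$ that converges locally uniformly also converges weak-$*$ in $L^\infty(\R)$, since the Poisson kernels span a dense subspace of $L^1$. If $F,G\in H^\infty$ and $F+\overline G\in L^2(\R)$, then
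\begin{equation}\label{cauchy}
F(z)=\lim_{y\to\infty}F(iy)+\frac1{2\pi i}\int_\R\frac{F(\xi)+\overline{G(\xi)}}{\xi-z}\,d\xi .
\end{equation}
To see this, integrate $F+\overline G$ against $(\xi-z)^{-1}-(\xi-iy)^{-1}$. The term $\overline G$ contributes zero, and we let $y\to\infty$.

\subsection{Atoms}

For $\lambda,c\in\R$ put $E_\lambda^c(z)=e^{-ic/(z-\lambda)}$. For a scalar or vector valued $F\in H^\infty$, let $\alpha_\lambda(F)$ be the supremum of those $c\ge0$ for which $F/E_\lambda^c$ is bounded. If $F\ne0$, it is finite and $|F|\le\|F\|_{L^\infty}|E_\lambda|^{\alpha_\lambda(F)}$. For scalar $F\neq0$ it is the mass at $\lambda$ of the measure in the canonical factorization, so it is additive under products.

\begin{lem}\label{atom}
Let $F\in H^\infty$. If $|F(\lambda+iy)|\le Cy^{-n}e^{-c/y}$ for small $y>0$, then $\alpha_\lambda(F)\ge c$. If $F$ takes values in $\C^2$ and $\alpha_\lambda(F)=0$, then the linear forms $\ell$ with $\alpha_\lambda(\ell(F))>0$ form a proper subspace.
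\end{lem}

\begin{proof}
For $0\le c'<c$, the function $F(\lambda-1/w)e^{-ic'w}$ has exponential type in $\C_+$. It is bounded on $0<\Im w\le1$ and on the positive imaginary axis. By the Phragm\'en--Lindel\"of principle in two quadrants it is bounded, so $\alpha_\lambda(F)\ge c'$. The forms in the second assertion make up a subspace by the definition of $\alpha_\lambda$. It cannot contain both coordinate forms.
\end{proof}

\subsection{Airy functions}\label{airy}

Let $\tau=e^{2\pi i/3}$ and $\cA_j(X)=\tau^j\Ai(-\tau^jX)$ for $j=0,1,2$. These functions have sum zero, and the Wronskian of $\cA_0$ and $\cA_1$ is a nonzero constant. Put $L_j(X)=-\frac23\Re(-\tau^jX)^{3/2}$, with the principal branch. The classical asymptotics \cite[Chapter 11]{Olv} give
\begin{equation}\label{airybound}
\langle X\rangle^{1/4}|\cA_j(X)|+\langle X\rangle^{-1/4}|\cA_j'(X)|\le Ce^{L_j(X)},\qquad X\in\C .
\end{equation}
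Each $L_j$ is continuous on $\C$, vanishes where $X^3\ge0$, and satisfies
\begin{equation}\label{airylip}
|L_j(X+X_1)-L_j(X)|\le|X_1|\,(|X|+|X_1|)^{1/2}.
\end{equation}

\end{document}
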